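# Exact tails and full large deviations for finite-allele and sampled Poisson–Dirichlet frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng (2007) showed that the Poisson–Dirichlet large deviation principle for mutation rate θ→∞ persists for a model with K=θ alleles, and for the age classes of a sample of size n≫θ. We treat every joint limit θ,K,n→∞, in the whole Ewens–Pitman family. We find the joint tails of the ranked and size-biased frequencies up to a factor 1+o(1). We also prove a joint large deviation principle for the large frequencies and the spectrum of small frequencies. These results give necessary and sufficient conditions for a K-allele sample to behave like PD(θ). The conditions are n≫θ for the large frequencies, K≫θ and n≫θ for the spectrum, and K≫θ log θ and n≫θ² for the tail probabilities themselves.

## 1. Introduction

### 1.1 The model

Let θ>0. Either α=−θ/K for an integer K≥2, or 0≤α<1, in which case we put K=∞. Let $V_i\sim\mathrm{Beta}(1-\alpha,\theta+i\alpha)$ be independent, stopping with $V_K=1$ if K<∞. Put $W_i=V_i\prod_{j<i}(1-V_j)$.

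For α<0, W is the size-biased permutation of a Dirichlet(θ/K,…,θ/K) vector. For α≥0, its decreasing rearrangement has law PD(α,θ), and PD(0,θ)=PD(θ).

Sample n individuals from W. Let $X=(X_1,X_2,\dots)$ be the relative frequencies of the alleles in order of appearance, padded with zeros. We allow n=∞, meaning X=W. For α=0, nX has the law of the age-class sizes [6]. Let P be the decreasing rearrangement of X.

Write $|x|=\sum x_i$. Then X lies in $\Delta=\{x\in[0,1]^{\mathbb N}:|x|\le1\}$ and P lies in the subset $\nabla$ of nonincreasing sequences. Both sets are compact in the product topology. The small frequencies are recorded by the *spectrum*
$$\Xi=\sum_iP_i\,\delta_{\theta P_i},$$
a random probability measure on the compact space [0,∞]. Measures carry the weak topology.

Put **h=θ/n**. All limits are along an arbitrary sequence of parameters satisfying
$$\theta\to\infty,\qquad K\to\infty,\qquad n\to\infty,\qquad \limsup\alpha<1. \tag{H}$$
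The values K=∞ and n=∞ are allowed. Note that (H) gives α=o(θ). If K or n stayed bounded, even the law of large numbers $P_1\to0$ would fail.

For s∈[0,1] and c>0, define $I_0(s)=-\log(1-s)$ and
$$I_c(s)=\frac1c\int_0^s\log\Big(1+\frac c{1-u}\Big)du=\frac{(1+c)\log(1+c)+b\log b-(b+c)\log(b+c)}c,\qquad b=1-s.$$
We abbreviate "large deviation principle" to LDP.

### 1.2 Previous results

- For α=0 and n=∞, Dawson and Feng [4] proved the LDP for P with speed θ and rate $I_0(|x|)$. Feng [9] extended it to fixed α∈(0,1). Moderate deviations are in [10].
- Feng [8, Theorems 2.6, 2.7] proved the same LDP for finitely many coordinates of P and X when K=θ and n=∞. He stated that it was expected to hold whenever θ/K has a positive limit. For α=0 and finite n, he obtained LDPs for the first r age classes and for the number of alleles [8, §4].
- Johnston, Kabluchko and Prochno [13, Proposition 3.4] proved an LDP for the ranked coordinates on a sphere. This is the case θ/K=1/2, n=∞. The LDP of Kim and Ramanan [14] for empirical measures on $\ell^p$ spheres corresponds to Ξ alone, with θ/K=1/p fixed and n=∞.
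- Jatuviriyapornchai, Chleboun and Grosskinsky [12] obtained large deviations for the maximal occupation in the inclusion process. This is $P_1$ when n/K has a finite positive limit.
- For α∈(0,1) and θ proportional to n, laws of large numbers and central limit theorems for the allele counts are in [3, 2]. It is noted in [3] that Feng's LDP for the number of alleles had not been extended to this case. The deviation results in [7, 15] concern fixed θ.

### 1.3 New results

Fix r≥1 and $x\in(0,1)^r$ with |x|<1. Put $\hat x_i=\lceil nx_i\rceil/n$ (or $x_i$ if n=∞) and $\hat b=1-|\hat x|$. With $R(y,t)=\Gamma(y+t)/(\Gamma(y)y^t)$, define
$$T(x)=\frac{\hat b^{\,\theta+r-1}}{x_1\cdots x_r}\,F\,S,$$
where
$$F=\frac{\Gamma(\theta)}{\Gamma(\theta+r\alpha)\Gamma(1-\alpha)^r}\prod_{i=1}^r\Big(\frac{\hat b}{\hat x_i}\Big)^{\alpha},\qquad
S=\Big(1+\frac h{\hat b}\Big)^r\frac{R(n\hat b,\theta+r\alpha)}{R(n,\theta)}\prod_{i=1}^rR(n\hat x_i,-\alpha).$$
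We set S=1 if n=∞. Note that F=1 if α=0.

**Theorem 1 (exact tails).** *Under (H) alone,*
$$\mathbb P(X_i\ge x_i,\ i\le r)\sim T(x)\prod_{i=1}^r\frac{x_i}{1-x_1-\dots-x_{i-1}}.$$
*If $x_1\ge\dots\ge x_r$ and σ(x) is the number of coordinate permutations fixing x, then*
$$\mathbb P(P_i\ge x_i,\ i\le r)\sim T(x)/\sigma(x).$$
*Conditioned on the respective event, X or P tends to $(x_1,\dots,x_r,0,\dots)$ in probability in the supremum norm.*

**Theorem 2 (all regimes).** *Assume (H) and h→c∈[0,∞]. Then X on Δ, and P on ∇, satisfy the LDP with speed v and rate I(|x|), where*
$$(v,I(s))=\begin{cases}(\theta,\ I_c(s)),&c<\infty,\\ \big(n\log\min(K,\theta/n),\ s\big),&c=\infty.\end{cases}$$

This contains Theorems 2.2, 2.6, 2.7 and 4.7 of [8]. It proves the statement expected there, with no assumption on θ/K. In particular, the failure of pointwise convergence of rate functions in [8, Theorem 2.5] does not affect any joint limit, however slowly K grows.

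To describe the spectrum, define for α<1 and h>0 the weights $w_j=(1-\alpha)_{j-1}/j!$, where $(a)_j$ is the rising factorial, and the following measures on (0,∞):
$$\rho_{\alpha,0}(dy)=\frac{y^{-1-\alpha}e^{-y}}{\Gamma(1-\alpha)}dy,\qquad \rho_{\alpha,h}=(1+1/h)^\alpha\sum_{j\ge1}\frac{w_j}{(1+h)^j}\,\delta_{jh}.$$
Put $\kappa_h=h^{-1}\log(1+h)$ and $\kappa_0=1$. Let $H(\mu|\rho)=\int(f\log f-f+1)\,d\rho$ if μ=fρ, and H=∞ otherwise.

For a finite measure ν on [0,∞], let $\mu(dy)=y^{-1}\nu(dy)$ on (0,∞). Set $J_{\alpha,h}(\nu)=\infty$ if ν({0})>0. Otherwise set
$$J_{\alpha,h}(\nu)=\kappa_h\,\nu(\{\infty\})+\begin{cases}\sup_{t>0}\big[H(\mu|t\rho_{\alpha,h})+\frac{t-1-\log t}\alpha\big],&\alpha<0,\\[2pt] H(\mu|\rho_{0,h}),&\alpha=0,\\[2pt] \inf_{t>0}\big[H(\mu|t\rho_{\alpha,h})+\frac{t-1-\log t}\alpha\big],&\alpha>0.\end{cases}\tag{1}$$

**Theorem 3 (full LDP).** *Assume (H), α→β∈(−∞,1) and h→c∈[0,∞). Then (X,Ξ) and (P,Ξ) satisfy the LDP with speed θ and rate*
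$$(x,\nu)\mapsto\begin{cases}J_{\beta,c}(\nu),&|x|\le\nu(\{\infty\}),\\ \infty,&\text{otherwise}.\end{cases}$$

Up to subsequences, the only other possibility under (H) is min(K,n)=o(θ). Then Ξ tends deterministically to $\delta_\infty$, because
$$\Xi([0,L])\le L\min(K,n)/\theta\qquad(L<\infty).\tag{2}$$

Let $A_j$ be the number of alleles appearing j times in the sample, and let $B=\sum_jA_j$.

**Corollary 4 (the sampling formula).** *In Theorem 3 suppose c>0. Take $w_j$ with parameter β, and put*
$$w(t)=\sum_{j\ge1}w_jt^j,\qquad Q(u)=\kappa_c+\log(1+1/c)-\beta^{-1}(1+\beta u)\log(1+\beta u).$$
*The subtracted term is u if β=0, and Q(u)=∞ if 1+βu<0. Then $(A_j/\theta)_{j\ge1}$ satisfies the LDP in $\mathbb R^{\mathbb N}$ with speed θ and rate*
$$\sum_jm_j\log(m_j/w_j)+Q(|m|)\qquad\Big(m_j\ge0,\ \sum_j jm_j\le1/c\Big).$$
*Also B/θ satisfies the LDP with speed θ and rate*
$$u\log u+Q(u)+\sup_{0<t<1}\big[c^{-1}\log t-u\log w(t)\big]\qquad(0\le u\le1/c).$$
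*Both rates are infinite elsewhere.*

The last theorem answers the comparison question that motivates [8].

**Theorem 5 (sharp thresholds).** *Assume (H) and α≤0, so that we have an n-sample from the K-allele model, with K,n≤∞. Compare it with the PD(θ) population.*

1. *P obeys the same LDP if and only if n/θ→∞.*
2. *Ξ obeys the same LDP if and only if K/θ→∞ and n/θ→∞.*
3. *For any fixed nonincreasing x as in Theorem 1, the ratio of the two probabilities of $\{P_i\ge x_i,\ i\le r\}$ tends to 1 if and only if K/(θ log θ)→∞ and n/θ²→∞.*

To my knowledge these results are new, apart from the special cases in §1.2 and the case of Theorem 1 with n=∞ and α fixed. That case can be read from classical density formulas (see [18, 9]).

Factorial moment measures were used for Poisson–Dirichlet laws by Watterson [18] and Handa [11]. Describing small and large components jointly follows the viewpoint of Andreis, König and Patterson [1] for random graphs.

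## 2. Standard facts

**Partition formula** [16, Theorem 3.2]. The sample induces a given partition of {1,…,n}, with block sizes $n_1,\dots,n_l$, with probability
$$\frac1{(\theta)_n}\prod_{i=0}^{l-1}(\theta+i\alpha)\prod_{i=1}^l(1-\alpha)_{n_i-1}.$$
Moreover, X is a size-biased permutation of P.

Write θ′=θ+rα. The formula, or stick-breaking when n=∞, gives the **deletion property**. Given $X_1,\dots,X_r$ with sum s<1, the remaining frequencies divided by 1−s follow the model with parameters (α,θ′,n(1−s)).

Let $\omega_r(E)$, for $E\subset(0,1]^r$, be the expected number of ordered r-tuples of distinct alleles whose frequency vector lies in E. By size-biasing,
$$\mathbb P((X_1,\dots,X_r)\in dy)=\prod_{i=1}^r\frac{y_i}{1-y_1-\dots-y_{i-1}}\ \omega_r(dy).\tag{3}$$

Let r<K. For n<∞, choose r blocks and sum the partition formula over partitions of the rest. The mass of $\omega_r$ at k/n is then
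$$q(k)=\frac{n!}{m!\prod k_i!}\,\frac{(\theta')_m}{(\theta)_n}\prod_{i=0}^{r-1}(\theta+i\alpha)\prod_{i=1}^r(1-\alpha)_{k_i-1},\qquad m=n-|k|\ge0.\tag{4}$$
For n=∞, (3) and the beta densities show that $\omega_r$ has density
$$q_\infty(y)=\frac{\Gamma(\theta)\prod_{i=0}^{r-1}(\theta+i\alpha)}{\Gamma(\theta')\Gamma(1-\alpha)^r}\,(1-|y|)^{\theta'-1}\prod_{i=1}^r y_i^{-1-\alpha},\qquad |y|<1.\tag{5}$$

**Gamma representation.** Let G∼Gamma(θ) be independent of W. The unordered points $GW_i$ are distributed as follows.

- For α<0, they are K independent Gamma(−α) variables.
- For α=0, they form a Poisson process of intensity $\theta\rho_{0,0}$.
- For α>0, they form a Poisson process of random intensity $\alpha G'\rho_{\alpha,0}$, where G′∼Gamma(θ/α) [17, Proposition 21].

**Local criterion** [5, Theorem 4.1.11]. On a compact metric space, the LDP with speed v and rate $\mathcal I$ follows from two bounds at each point z, where U ranges over the neighbourhoods of z:
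$$\inf_U\limsup v^{-1}\log\mathbb P(U)\le-\mathcal I(z)\le\inf_U\liminf v^{-1}\log\mathbb P(U).$$

## 3. Proofs of Theorems 1 and 2

Fix $x\in(0,1)^r$ with s=|x|<1. Put b=1−s and $\mathcal O(x)=\{y:y_i\ge x_i,\ i\le r\}$.

**Lemma 6.** *Under (H), $\omega_r(\mathcal O(x))\sim T(x)$.*

*Proof.* First let n<∞. Put $\hat k=n\hat x$, $\hat m=n\hat b$ and $u=\theta/(\theta+\hat m)$. For $k\ge\hat k$ with m≥1, (4) gives
$$\frac{q(k+e_i)}{q(k)}=\Big(1-\frac{1+\alpha}{k_i+1}\Big)\frac m{m+\theta'-1}=1-\frac{\theta'-1}{m+\theta'-1}+o(u).$$
The error is uniform in k, since it is $o(\theta/n)\cdot O(n/(n+\theta))$.

As $m\le\hat m$, the ratio is at most 1−(1−o(1))u on the whole orthant. Summing geometric series gives
$$\omega_r(\mathcal O(x))\le(1+o(1))\,q(\hat k)u^{-r}.$$

Fix L>0. Since $1/u=1+\hat m/\theta=o(n)$, the ratio equals 1−(1+o(1))u uniformly on the box $0\le k_i-\hat k_i\le L/u$. Summing over this box gives
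$$\omega_r(\mathcal O(x))\ge(1-o(1))(1-e^{-L})^r\,q(\hat k)u^{-r}.$$
Letting L→∞ shows that $\omega_r(\mathcal O(x))\sim q(\hat k)u^{-r}$.

Comparing (4) and (5) gives the identity
$$q(\hat k)=n^{-r}q_\infty(\hat x)\,\frac{R(\hat m,\theta')}{R(n,\theta)}\prod_iR(\hat k_i,-\alpha).$$
Also $u^{-1}=(n\hat b/\theta)(1+h/\hat b)$ and $\prod_{i=0}^{r-1}(\theta+i\alpha)\sim\theta^r$. Hence $q(\hat k)u^{-r}\sim T(x)$.

For n=∞ we have
$$\partial_i\log q_\infty(y)=-\frac{1+\alpha}{y_i}-\frac{\theta'-1}{1-|y|}.$$
This is at most −(1−o(1))θ/b on the orthant. It equals −(1+o(1))θ/b on the box $0\le y_i-x_i\le L/\theta$. The same argument gives $\omega_r(\mathcal O(x))\sim q_\infty(x)(b/\theta)^r\sim T(x)$. ∎

Let $T_0(x)=b^{\theta+r-1}/(x_1\cdots x_r)$, which is the value of T(x) for PD(θ).

**Lemma 7.** *Assume (H). If h is bounded, then*
$$\log\frac{T(x)}{T_0(x)}=-(1+o(1))\,r\alpha\log\frac\theta{1+|\alpha|}+(1+o(1))\,\theta\big(I_0(s)-I_h(s)\big),\tag{6}$$
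*and $I_0(s)-I_h(s)$ lies between two positive constant multiples of h. If h→c∈[0,∞], then, with v and I as in Theorem 2,*
$$\log T(x)=-v\,(I(s)+o(1)).\tag{7}$$

*Proof.* We have
$$\log\Gamma(\theta')-\log\Gamma(\theta)=r\alpha(\log\theta+o(1)),\qquad \log\Gamma(1-\alpha)=-\alpha\log(1+|\alpha|)+O(|\alpha|).$$
The second estimate uses limsup α<1. Hence
$$\log F=-r\alpha\Big(\log\frac\theta{1+|\alpha|}+O(1)\Big).$$
This is the first term of (6), since θ/(1+|α|)→∞.

Let h be bounded. We may assume n<∞, since otherwise (6) is already proved. Put ψ(u)=(1+u)log(1+u)−u, so that 0≤ψ(u)≤u² and ψ′(u)=log(1+u). Stirling's formula gives, uniformly for y≥2 and t≥−1,
$$\log R(y,t)=y\psi(t/y)-\tfrac12\log(1+t/y)+O(1/y).$$
Therefore
$$\begin{aligned}\log R(n\hat x_i,-\alpha)&=O((1+\alpha^2)/n),\\ \log R(n\hat b,\theta')&=nb\,\psi(h/b)+O((1+|\alpha|)h),\\ \log R(n,\theta)&=n\psi(h)+O(h).\end{aligned}$$
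All three error terms are o(θh). So are $r\log(1+h/\hat b)$ and $(\theta+r-1)\log(\hat b/b)$, which are O(h). Direct calculation gives
$$n[b\psi(h/b)-\psi(h)]=\theta(I_0(s)-I_h(s)).$$
Finally,
$$I_0(s)-I_h(s)=\frac1h\int_0^s\Big[\frac h{1-u}-\log\Big(1+\frac h{1-u}\Big)\Big]du\asymp h.$$
This proves (6). Its first term is o(θ), so (7) follows for c<∞.

Now let h→∞. By the proof of Lemma 6, $T(x)\sim q(\hat k)$. The multinomial coefficient in (4) lies between 1 and $(r+1)^n$. Each factor of $(\theta')_m$, $(\theta)_n$ and $\prod(\theta+i\alpha)$ eventually lies in [θ/2,2θ]. For some fixed ε>0,
$$\varepsilon\,\frac jn\,(n+|\alpha|)\le j-\alpha\le n+|\alpha|\qquad(1\le j\le n).$$
Since $n!/n^n\ge e^{-n}$, this gives $(1-\alpha)_{\hat k_i-1}=(n+|\alpha|)^{\hat k_i-1}e^{O(n)}$. Hence
$$\log q(\hat k)=-(|\hat k|-r)\log\frac\theta{n+|\alpha|}+O(n).$$
As θ/(n+|α|)≍min(K,h)→∞, (7) follows. ∎

**Proof of Theorem 1.** By passing to subsequences, assume h→c∈[0,∞]. Take δ>0 smaller than 1−s, than every $x_i$, and than every nonzero $|x_i-x_j|$.

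Consider the r-tuples of distinct alleles with frequency vector in $\mathcal O(x)$. Call such a tuple *good* if its i-th frequency is below $x_i+\delta$ for each i and all other alleles have frequency below δ. Otherwise call it *bad*. The expected number of bad tuples is at most
$$\sum_{i=1}^r\omega_r(\mathcal O(x+\delta e_i))+\omega_{r+1}(\mathcal O(x_1,\dots,x_r,\delta))=e^{-v(I(s+\delta)+o(1))}=o(T(x)).\tag{8}$$
Here we used Lemmas 6 and 7 and the strict monotonicity of I.

Thus $\omega_r$, restricted to $\mathcal O(x)$ and normalized, concentrates at x. The product in (3) is at most 1 and is continuous at x. This proves the formula for X.

Let x be nonincreasing. The event $\{P_i\ge x_i,\ i\le r\}$ occurs exactly when some tuple has frequency vector in $\mathcal O(x)$. If a good tuple exists, there are exactly σ(x) such tuples, and all are good. Lemma 6 and (8) give
$$\sigma(x)\,\mathbb P(\text{a good tuple exists})\sim T(x),\qquad \mathbb P(\text{a bad tuple exists})=o(T(x)).$$
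This proves the formula for P. Since δ can be arbitrarily small, (8) also proves both conditional limits. ∎

**Proof of Theorem 2.** We check the local criterion at x∈Δ, or at x∈∇ for P.

The upper bound is trivial if x=0. Otherwise let 0<t<|x|. Choose finitely many indices, say r of them, and numbers $0<y_i<x_i$ at those indices with sum t. The conditions $z_i>y_i$ define a neighbourhood of x. Its probability, for X or for P, is at most $\omega_r(\mathcal O(y))=e^{-v(I(t)+o(1))}$. Let t↑|x|.

For the lower bound, assume I(|x|)<∞ and fix ε>0. Every open neighbourhood of x contains a point $(y_1,\dots,y_r,0,\dots)$ with all $y_i>0$, |y|<1 and I(|y|)≤I(|x|)+ε. This point can be taken nonincreasing if x is. By Theorem 1, including its conditional limit, and by (7), the neighbourhood has probability at least $e^{-v(I(|y|)+o(1))}$. Let ε↓0. ∎

## 4. The rate function J

In this section α<1 and h≥0 are fixed, and subscripts are dropped when possible. Put $\pi(dy)=y\rho(dy)$ and $E_h(\lambda)=(e^{\lambda h}-1)/h$, with $E_0(\lambda)=\lambda$. The binomial series, or the gamma integral when h=0, gives
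$$\int e^{\lambda y}\pi(dy)=e^{\lambda h}(1-E_h(\lambda))^{\alpha-1},\qquad\lambda<\kappa_h.\tag{9}$$
So π is a probability measure with mean 1−α+h. The integral in (9) tends to ∞ as λ↑κ.

Let $\mathcal G_h$ be the convex set of g∈C[0,∞] that are constant near ∞ and satisfy $g(\infty)<\kappa_h$. For such g define
$$z(g)=\int(e^{yg(y)}-1)\,\rho(dy),\qquad\Lambda(g)=-\alpha^{-1}\log(1-\alpha z(g)).$$
We set Λ=z if α=0, and Λ=∞ if αz≥1.

Integrating (9) in λ shows that, for constant functions λ<κ,
$$\Lambda(\lambda)=-\log(1-E_h(\lambda)).\tag{10}$$
For h>0, letting λ→−∞ shows that the total mass |ρ| satisfies
$$1+\alpha|\rho|=(1+1/h)^\alpha,\qquad\text{with }|\rho|=\log(1+1/h)\text{ if }\alpha=0.\tag{11}$$
When α<0, the measure |α|ρ has mass at most 1 for every h≥0, so αz<1 always holds.

**Lemma 8.** *For every finite measure ν on [0,∞], $J(\nu)=\sup_{g\in\mathcal G_h}[\nu(g)-\Lambda(g)]$.*

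*Proof.* We first claim that, for t>0,
$$\sup_g[\nu(g)-tz(g)]=H(\mu|t\rho)+\kappa\,\nu(\{\infty\})+\infty\cdot\nu(\{0\}).\tag{12}$$
The inequality "≤" follows from $af-t(e^a-1)\le f\log(f/t)-f+t$.

For "≥", take $g(y)=\varphi(y)/y+L\chi_0(y)+\lambda\chi_\infty(y)$, where $\varphi\in C_c(0,\infty)$, L>0 and 0<λ<κ. Here $\chi_0,\chi_\infty$ are continuous [0,1]-valued cutoffs, equal to 1 near 0 and near ∞ respectively. Shrink their supports to these points. By dominated convergence, ν(g)−tz(g) tends to
$$\int\varphi\,d\mu-t\int(e^\varphi-1)\,d\rho+L\nu(\{0\})+\lambda\nu(\{\infty\}).$$
The supremum over φ of the first two terms is H(μ|tρ), by the usual variational formula for entropy. Letting L↑∞ and λ↑κ proves (12). The case t=1 is the lemma for α=0.

For α≠0, elementary calculus shows that Λ(g) is the infimum (if α<0) or supremum (if α>0) over t>0 of
$$tz(g)-(t-1-\log t)/\alpha.$$
For α<0, interchange two suprema and apply (12).

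For α>0, consider ν(g)−tz(g)+(t−1−log t)/α. It is concave in g, and convex and continuous in t. At g=0 its sublevel sets in t are compact. Under these conditions the inf-compact minimax theorem [19, §6.2] gives $\sup_g\inf_t=\inf_t\sup_g$. Now apply (12). ∎

Let $D_b$ denote the push-forward of measures under y↦by.

**Lemma 9.** *For s∈[0,1), b=1−s and any probability measure ν′ on [0,∞],*
$$J_{\alpha,h}(s\delta_\infty+bD_b\nu')=I_h(s)+J_{\alpha,h/b}(\nu').$$

*Proof.* Put $\gamma=\kappa_{h/b}/b-\kappa_h$ and C=(b+h)/(1+h). The definitions give
$$D_b\rho_{\alpha,h/b}=C^\alpha e^{-\gamma y}\rho_{\alpha,h},\qquad1-E_h(-\gamma)=1/C.$$
The formula g(y)=f(y/b)/b−γ defines a bijection f↦g from $\mathcal G_{h/b}$ to $\mathcal G_h$, and
$$z_{\alpha,h}(g)=z_{\alpha,h}(-\gamma)+C^{-\alpha}z_{\alpha,h/b}(f).$$
By (10), it follows that $\Lambda_{\alpha,h}(g)=\log C+\Lambda_{\alpha,h/b}(f)$. Also $(bD_b\nu')(g)=\nu'(f)-\gamma b$. Lemma 8 therefore gives
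$$J_{\alpha,h}(bD_b\nu')=J_{\alpha,h/b}(\nu')-\gamma b-\log C.$$
By (1), adding $s\delta_\infty$ increases J by $\kappa_hs$. Finally,
$$\kappa_hs-\gamma b-\log C=\kappa_h-\kappa_{h/b}-\log C=I_h(s).\qquad∎$$

## 5. Proof of Theorem 3

In this section J, Λ, z, π and κ without subscripts refer to the limit parameters (β,c).

### Step 1. Randomizing the sample size

Take an infinite sample sequence from W and an independent G∼Gamma(θ). If n=∞, put $p_i'=GW_i/\theta$.

If n<∞, let N be Poisson with mean G/h given G, with (G,N) independent of W and the sample sequence. Let $np_i'$ be the number of individuals of type i among the first N.

In both cases define
$$M=\sum_ip_i'\,\delta_{\theta p_i'},\qquad\tau=\sum_ip_i'.$$
The variable τ equals G/θ or N/n, so it is independent of Ξ. It has mean 1 and variance 1/θ+1/n. Hence τ→1 in probability.

For n<∞, the counts $np_i'$ are independent Poisson variables with means $GW_i/h$, given (G,W). Moreover,
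$$\int e^{-y/h}\frac{(y/h)^j}{j!}\rho_{\alpha,0}(dy)=\rho_{\alpha,h}(\{jh\}),\qquad j\ge1.$$
Apply the gamma representation. For α<0, the points $\theta p_i'$ are K independent variables whose law on (0,∞) is $|\alpha|\rho_{\alpha,h}$. For α=0 and α>0, the positive points form a Poisson process of intensity $\theta\rho_{0,h}$ and $\alpha G'\rho_{\alpha,h}$ respectively. In all cases,
$$\mathbb E\,e^{\theta M(g)}=e^{\theta\Lambda_{\alpha,h}(g)},\qquad g\in\mathcal G_h.\tag{13}$$

By (9), $\pi_{\alpha,h}\to\pi$ weakly, with convergence of exponential moments of every order below κ. For $g\in\mathcal G_c$, the function $(e^{yg(y)}-1)/y$ is continuous on [0,∞) and is $O(e^{\lambda y})$ for some λ<κ. Therefore
$$\Lambda_{\alpha,h}(g)\to\Lambda(g)\qquad\text{whenever }g\in\mathcal G_c\text{ and }\Lambda(g)<\infty.\tag{14}$$

### Step 2. Local bounds for M

Markov's inequality, (13), (14) and Lemma 8 give the local upper bound for M with rate J.

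The lower bound is a Gärtner–Ellis argument. We give it in full because the domain of $\Lambda_{\alpha,h}$ varies along the sequence.

Let J(ν)<∞. Every neighbourhood of ν contains one defined by finitely many continuous functions $g_1,\dots,g_d$ that are constant near ∞. Put $Z=(M(g_i))_{i\le d}$ and $p=(\nu(g_i))_{i\le d}$. It suffices to show that, for each ε>0,
$$\liminf\theta^{-1}\log\mathbb P(\|Z-p\|<\varepsilon)\ge-J(\nu).\tag{15}$$

Write $g_\lambda=\sum\lambda_ig_i$. The set
$$\mathcal D=\{\lambda\in\mathbb R^d:g_\lambda(\infty)<\kappa,\ \beta z(g_\lambda)<1\}$$
is open and convex and contains 0. On it, $\ell(\lambda)=\Lambda(g_\lambda)$ is smooth. It is also convex, by (13) and (14).

*Claim: if $\lambda\in\partial\mathcal D$, then $\frac d{dt}\ell(t\lambda)\to\infty$ as t↑1.*

If ℓ(tλ) is unbounded on [0,1), this follows from convexity. Suppose it is bounded, and write $g=g_\lambda$. Then $1-\beta z(tg)=e^{-\beta\ell(t\lambda)}$ stays bounded away from 0 and ∞. So λ can be a boundary point only if g(∞)=κ. In that case
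$$\frac d{dt}\ell(t\lambda)=\frac{\int g(y)e^{tyg(y)}\pi(dy)}{1-\beta z(tg)}\to\infty$$
by (9), because g=κ near ∞. This proves the claim.

Fix η∈(0,ε). The concave function
$$\Phi(\lambda)=\lambda\cdot p-\ell(\lambda)-\eta\sqrt{1+\|\lambda\|^2}$$
is at most J(ν)−η‖λ‖ on $\mathcal D$. A maximizing sequence therefore has a limit point λ\*. By concavity,
$$\Phi(t\lambda^*)\ge t\sup\Phi+(1-t)\Phi(0)\qquad(0\le t<1),$$
so Φ(tλ\*)→sup Φ as t↑1. If λ\* were on the boundary, the claim would make Φ(tλ\*) strictly decreasing near t=1. It would then exceed sup Φ, which is impossible.

Thus λ\* is an interior maximum, and
$$p^*:=\nabla\ell(\lambda^*)=p-\frac{\eta\lambda^*}{\sqrt{1+\|\lambda^*\|^2}}.$$
In particular ‖p\*−p‖<ε, and
$$\lambda^*\cdot p^*-\ell(\lambda^*)\le\lambda^*\cdot p-\ell(\lambda^*)\le J(\nu).$$

Tilt the law by $e^{\theta\lambda^*\cdot Z}$. By (14), the differentiability of ℓ and Markov's inequality, Z→p\* in probability under the tilted law. Undoing the tilt on small balls around p\* shows that the left side of (15) is at least −λ\*·p\*+ℓ(λ\*). This proves (15).

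### Step 3. The LDP for Ξ

Let $p_i$ be the frequency of type i among the first n individuals, with $p_i=W_i$ if n=∞. The differences $p_i'-p_i$ all have the same sign, so
$$\sum_i|p_i'-p_i|=|\tau-1|.$$
Suppose |τ−1|≤δ<1/4. The indices with $|p_i'-p_i|>\sqrt\delta\,p_i$ have total p-mass at most $\sqrt\delta$. Hence, for g∈C[0,∞],
$$|M(g)-\Xi(g)|\le(\delta+2\sqrt\delta)\|g\|_\infty+\sup_{y,\ |t-1|\le\sqrt\delta}|g(ty)-g(y)|.$$
The right side is deterministic and tends to 0 with δ.

Metrize the weak topology by a metric d built from countably many test functions. For each ε>0 there is then a δ>0 such that |τ−1|<δ implies d(M,Ξ)<ε. For any probability measure ν, the independence of τ and Ξ gives
$$\mathbb P(d(\Xi,\nu)<\varepsilon)\,\mathbb P(|\tau-1|<\delta)\le\mathbb P(d(M,\nu)<2\varepsilon).$$
In the other direction,
$$\mathbb P(d(\Xi,\nu)<2\varepsilon)\ge\mathbb P(d(M,\nu)<\varepsilon,\ |\tau-1|<\delta).$$
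The last event says that M lies in a neighbourhood of ν, since τ is the total mass of M. As τ→1 in probability, both local bounds pass from M to Ξ. So Ξ satisfies the LDP with rate J, along every sequence allowed in Theorem 3.

### Step 4. The joint upper bound

If |x|≤ν({∞}), use Step 3.

Otherwise choose t with ν({∞})<t<|x|, and L with ν([L,∞])<t. Choose finitely many $y_i\in(0,x_i)$ with sum t. The conditions $X_i>y_i$ and Ξ([L,∞])<t define a neighbourhood of (x,ν). They are incompatible once $\theta\min y_i\ge L$. The same argument applies to P.

### Step 5. The joint lower bound

Let $a:=\nu(\{\infty\})\ge|x|$ and J(ν)<∞. Fix η∈(0,1) and a neighbourhood U of ν. Shrink U so that, for some L, all its members give [L,∞] mass less than a+η.

If a=0, then x=0, and Ξ∈U forces every frequency to be at most max(L/θ,η). Step 3 then gives the bound.

Let a>0. Choose r>1/η such that $x_i<\eta$ for i>r. For i≤r put $y_i=(1-\eta)x_i+\zeta$, where ζ>0 is chosen so that
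$$s:=|y|=(1-\eta/2)a.$$
Then s<1, ζ≤1/r and $|y_i-x_i|\le\eta$. Put b=1−s and write $\nu=s\delta_\infty+bD_b\nu'$, where ν′ is a probability measure.

By Theorem 1 and (7), there is a sequence δ→0 such that the event $\mathcal E=\{y_i\le X_i\le y_i+\delta,\ i\le r\}$ satisfies
$$\mathbb P(\mathcal E)=e^{-\theta(I_c(s)+o(1))}.$$

Let $b'=1-X_1-\dots-X_r$. Let Ξ′ be the spectrum of the remaining normalized frequencies, formed with θ′=θ+rα. Then
$$\Xi=\sum_{i\le r}X_i\delta_{\theta X_i}+b'D_{b'\theta/\theta'}\Xi'.$$
Hence there is a neighbourhood U′ of ν′ such that, eventually, $\mathcal E$ and Ξ′∈U′ together imply Ξ∈U.

By the deletion property, Ξ′ conditionally comes from the model (α,θ′,nb′). Uniformly on $\mathcal E$ we have θ′/(nb′)→c/b, and also θ′/θ→1. Step 3 holds along every sequence of conditioning values, so its lower bound is uniform over them. Using Lemma 9,
$$\liminf\theta^{-1}\log\mathbb P(\mathcal E,\ \Xi\in U)\ge-I_c(s)-J_{\beta,c/b}(\nu')=-J(\nu).$$

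On this event, the first r frequencies eventually contribute at least a−η to Ξ([L,∞]). Every other frequency is therefore at most max(L/θ,2η). So $\|X-x\|_\infty\le2\eta$ eventually.

Decreasing rearrangement does not increase the supremum distance. Thus also $\|P-x\|_\infty\le2\eta$ when x∈∇. Since η and U were arbitrary, the local lower bound follows. This proves Theorem 3. ∎

## 6. Proofs of Corollary 4 and Theorem 5

**Proof of Corollary 4.** Choose a continuous $\varphi_j$ that equals 1/y near jc and is supported within distance c/2 of jc. For each fixed j, eventually $A_j/\theta=\Xi(\varphi_j)$. Also eventually $B/\theta=\int\min(1/y,2/c)\,\Xi(dy)$. So both LDPs follow from Theorem 3 by contraction and exponential equivalence. It remains to compute the rates.

If J(ν)<∞, then $\mu=\sum_j m_j\delta_{jc}$ and $\nu(\{\infty\})=1-c\sum_j jm_j\ge0$. For such ν, with $\rho=\rho_{\beta,c}$,
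$$\kappa_c\nu(\{\infty\})+H(\mu|t\rho)=\kappa_c+\sum_jm_j\log\frac{m_j}{w_j}-|m|\big(1+\log t+\beta\log(1+1/c)\big)+t|\rho|.$$
If 1+β|m|>0, the extremum in (1) is attained at t=(1+β|m|)/(1+β|ρ|). Otherwise it is approached as t↓0. Substituting and using (11) gives the first rate.

For the second rate, fix |m|=u. The log-sum inequality and $\sum jm_j\le1/c$ give, for 0<t<1,
$$\sum_jm_j\log(m_j/w_j)\ge u\log u-u\log w(t)+c^{-1}\log t.$$
Since $w'(t)=(1-t)^{\beta-1}$, the ratio tw′(t)/w(t) tends to 1 as t↓0 and to ∞ as t↑1. For 0<u<1/c, choose t so that this ratio is 1/(cu). Then $m_j=uw_jt^j/w(t)$ attains equality.

For u=0, take m=0 and let t↑1. For u=1/c, take m=(u,0,…) and let t↓0. ∎

**Proof of Theorem 5.**

(1) If h→0, apply Theorem 2. Otherwise pass to a subsequence with h→c∈(0,∞]. By Theorem 1 and (7), for s∈(0,1) the quantity $-\theta^{-1}\log\mathbb P(P_1\ge s)$ tends to $I_c(s)<I_0(s)$ if c<∞. If c=∞ it tends to 0, since v≤θ(log h)/h. Either limit contradicts the PD(θ) upper bound.

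(2) The stated condition means (α,h)→(0,0), and it is sufficient by Theorem 3.

For necessity, note that $J_{\beta,c}(\nu)=0$ implies tν(g)≤Λ(tg) for small t of both signs, by Lemma 8. Differentiating at t=0 gives $\nu=\pi_{\beta,c}$. Thus the PD(θ) LDP forces $\Xi\to\pi_{0,0}$ in probability.

If (α,h) does not tend to (0,0), one of two things happens along a subsequence:

- |α|+h→∞. Then $\Xi\to\delta_\infty$ by (2).
- (α,h) has a finite limit (β,c)≠(0,0). Then $\Xi\to\pi_{\beta,c}$ by Theorem 3, and this measure has mean 1+|β|+c>1.

Neither limit equals $\pi_{0,0}$, which has mean 1.

(3) By Theorem 1, the ratio is asymptotic to $T(x)/T_0(x)$. Along any subsequence with h→∞, this tends to ∞ by (7). So we may assume h is bounded.

Since α≤0, both terms in (6) are eventually nonnegative. The ratio therefore tends to 1 if and only if
$$|\alpha|\log\frac\theta{1+|\alpha|}\to0\qquad\text{and}\qquad\theta h\to0.$$
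The first condition forces α→0, so it is equivalent to |α| log θ→0. As |α|=θ/K and θh=θ²/n, these are the stated conditions. ∎

## References

1. L. Andreis, W. König, R. Patterson, A large-deviations principle for all the cluster sizes of a sparse Erdős–Rényi graph, *Random Structures Algorithms* 59 (2021).
2. B. Bercu, C. Contardi, E. Dolera, S. Favaro, A central limit theorem for the Ewens–Pitman random partition in the large-θ regime via a martingale approach, arXiv:2601.18935.
3. C. Contardi, E. Dolera, S. Favaro, Laws of large numbers and central limit theorem for Ewens–Pitman model, arXiv:2412.11493.
4. D. Dawson, S. Feng, Asymptotic behavior of the Poisson–Dirichlet distribution for large mutation rate, *Ann. Appl. Probab.* 16 (2006), 562–582.
5. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
6. P. Donnelly, S. Tavaré, The ages of alleles and a coalescent, *Adv. Appl. Probab.* 18 (1986), 1–19.
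7. S. Favaro, S. Feng, Large deviation principles for the Ewens–Pitman sampling model, arXiv:1406.7382.
8. S. Feng, Large deviations associated with Poisson–Dirichlet distribution and Ewens sampling formula, *Ann. Appl. Probab.* 17 (2007), 1570–1595.
9. S. Feng, Large deviations for Dirichlet processes and Poisson–Dirichlet distributions with two parameters, arXiv:math/0611706.
10. S. Feng, F. Gao, Moderate deviations for Poisson–Dirichlet distribution, *Ann. Appl. Probab.* 18 (2008), 1794–1824.
11. K. Handa, The two-parameter Poisson–Dirichlet point process, *Bernoulli* 15 (2009), 1082–1116.
12. W. Jatuviriyapornchai, P. Chleboun, S. Grosskinsky, Structure of the condensed phase in the inclusion process, *J. Stat. Phys.* 178 (2020), 682–710.
13. S. Johnston, Z. Kabluchko, J. Prochno, Projections of the uniform distribution on the cube: a large deviation perspective, arXiv:2103.16430.
14. S. S. Kim, K. Ramanan, A conditional limit theorem for high-dimensional $\ell^p$ spheres, arXiv:1509.05442.
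15. Z. Peng, Y. Zhou, Precise deviations for the Ewens–Pitman model, arXiv:2512.12323.
16. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
17. J. Pitman, M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator, *Ann. Probab.* 25 (1997), 855–900.
18. G. Watterson, The stationary distribution of the infinitely-many neutral alleles diffusion model, *J. Appl. Probab.* 13 (1976), 639–651.
19. J.-P. Aubin, I. Ekeland, *Applied Nonlinear Analysis*, Wiley, 1984.
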